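\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\diam{\operatorname{diam}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\Z{\mathbb{Z}}
\def\CC{\widehat{\mathbb C}}
\def\Speiser{\mathcal{S}}
\def\B{\mathcal{B}}
\def\O{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{Escaping sets of meromorphic functions of prescribed growth in the Speiser class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
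Bergweiler and Cui proved that the Bergweiler--Kotus upper bound for the Hausdorff dimension of the escaping set is attained by meromorphic functions with three singular values. We show that, for any given order and multiplicity of the poles, every smaller value is attained too, together with any admissible dimension of the Julia set. More generally, we find all possible dimensions of the escaping set when the growth of the Nevanlinna characteristic is prescribed. The answer involves a sharp lower bound which holds in the Speiser class but fails in the Eremenko--Lyubich class.
\end{abstract}

\section{Introduction and main results}\label{intro}

For a transcendental meromorphic function $f\colon\C\to\CC$, the Fatou set $F(f)$ is the largest open set on which all iterates $f^n$ are defined and normal. We are interested in the size of the Julia set $J(f)=\C\setminus F(f)$ and of the escaping set $I(f)=\{z\in\C\colon f^n(z)\to\infty\}$, measured by the Hausdorff dimension $\dim$. Background on these sets can be found in~\cite{Berg}.

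Critical and asymptotic values are called singular values. The function $f$ belongs to the Eremenko--Lyubich class $\B$ if its finite singular values form a bounded set, to the Speiser class $\Speiser$ if it has finitely many singular values, and to $\Speiser_q$ if it has exactly $q$ of them in~$\CC$. If $\infty$ is not an asymptotic value, then $f$ has infinitely many poles. For $M\in\N$, let $\B(M)$ consist of those $f\in\B$ for which $\infty$ is not an asymptotic value and the multiplicities $m_j$ of the poles satisfy $\limsup m_j=M$.

We use the standard notation of Nevanlinna theory~\cite{GO}. The order and the lower order of $f$ are the upper and lower limits of $\log T(r,f)/\log r$ as $r\to\infty$. For $\rho=\infty$ the expression $2M\rho/(2+M\rho)$ is understood to be~$2$. Bergweiler and Kotus~\cite[Theorem~1.1]{BK} proved the following estimate.

\begin{theorema}\label{thmA}
If $f\in\B(M)$ has order $\rho$, then
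\begin{equation}\label{bk}
\dim I(f)\leq\frac{2M\rho}{2+M\rho}.
\end{equation}
\end{theorema}

They also showed that equality can hold. Examples of equality in the Speiser class, with double poles, were found by Aspenberg and Cui~\cite{AC1,AC2}. Bergweiler and Cui~\cite[Theorems~1.1 and~1.2]{BC} then treated all $M$ and~$\rho$.

\begin{theorema}\label{thmB}
For all $M\in\N$ and $\rho\in[0,\infty]$, equality holds in~\eqref{bk} for some $f\in\Speiser_3$ of order $\rho$ whose poles all have multiplicity~$M$.
\end{theorema}

For $f\in\B$ we have $I(f)\subset J(f)$ by~\cite{RS} and $\dim J(f)>0$ by~\cite{Stallard}. Every pair of dimensions compatible with these two facts occurs in $\Speiser_3$ by \cite[Theorem~1.4]{BC}, but there $M$ and $\rho$ are chosen in terms of the pair. Our first result says that all these quantities can be prescribed simultaneously.

\begin{theorem}\label{thm1}
Let $M\in\N$ and $0\leq\rho_*\leq\rho\leq\infty$. There exists $f\in\Speiser_3$ of order $\rho$ and lower order $\rho_*$, without asymptotic values and with all poles of multiplicity $M$, such that $\dim I(f)=d_I$ and $\dim J(f)=d_J$, if and only if
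\[
0\leq d_I\leq\frac{2M\rho}{2+M\rho},\qquad d_I\leq d_J\leq 2,\qquad d_J>0 .
\]
\end{theorem}

Thus the order gives no lower bound for $\dim I(f)$. This changes when the characteristic itself is prescribed. By a \emph{growth function} we mean a function $\Phi(r)$, defined for large $r$, which is increasing, convex in $\log r$ and satisfies
\[
\liminf_{r\to\infty}\frac{\Phi(r)}{(\log r)^2}>0 .
\]
By a theorem of Langley~\cite{Langley}, $T(r,f)$ is a growth function for every $f\in\Speiser$. Let $\rho(\Phi)=\limsup_{r\to\infty}\log\Phi(r)/\log r$. For large $k\in\N$ define $r_k$ by $\Phi(r_k)=2^k$, and put
\begin{equation}\label{sigma}
\Sigma_M(t,\Phi)=\sum_k\left(r_k^{-1/M}-r_{k+1}^{-1/M}\right)^t,\quad
\delta_M(\Phi)=\inf\{t>0\colon\Sigma_M(t,\Phi)<\infty\}.
\end{equation}
Exponents of this kind go back to Besicovitch and Taylor~\cite{BT}. The series converges for $t\geq1$, so $\delta_M(\Phi)\leq1$. Its convergence is unaffected if $\Phi$ is replaced by a growth function $\Psi\asymp\Phi$, where $\asymp$ means that the ratio lies between positive constants. Indeed, for some fixed $p$, the $k$-th interval $[r_k,r_{k+1}]$ of either function is covered by the intervals of the other with indices $k-p,\dots,k+p$.

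If $\log\log\Phi(r)=o(\log r)$, and in particular if $\rho(\Phi)<\infty$, then $r_k$ grows faster than any power of $k$ and so $\delta_M(\Phi)=0$. For $\Phi(r)=\exp(r^\sigma)$ with $\sigma>0$ we have $\delta_M(\Phi)=M\sigma/(1+M\sigma)$.

\begin{theorem}\label{thm2}
Let $M\in\N$, let $\Phi$ be a growth function and put $\rho=\rho(\Phi)$. Suppose that
\[
\delta_M(\Phi)\leq d_I\leq\frac{2M\rho}{2+M\rho},\qquad d_I\leq d_J\leq2,\qquad d_J>\delta_M(\Phi).
\]
Then there exists $f\in\Speiser_3$ without asymptotic values and with all poles of multiplicity $M$ such that $\dim I(f)=d_I$, $\dim J(f)=d_J$ and
\begin{equation}\label{growth}
(1-o(1))\Phi(r)\leq T(r,f)\leq(1+o(1))\Phi(r)+\O\!\left((\log r)^2\right).
\end{equation}
\end{theorem}

Hence $T(r,f)\asymp\Phi(r)$ in all cases, and $T(r,f)\sim\Phi(r)$ if $\Phi(r)/(\log r)^2\to\infty$. The last term in~\eqref{growth} cannot be dropped, since $\liminf T(r,f)/(\log r)^2\geq\sqrt3/(2\pi)$ for $f\in\Speiser_3$ by a result of Eremenko~\cite{Eremenko}. The lower bound for $d_I$ is necessary, however large the finite number of singular values may be.

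\begin{theorem}\label{thm3}
Let $f\in\Speiser\cap\B(M)$ and let $\Phi$ be a growth function with $T(r,f)\asymp\Phi(r)$. Then
\[
\dim I(f)\geq\delta_M(\Phi).
\]
Moreover, $\Sigma_M(t,\Phi)<\infty$ for $t=\dim J(f)$.
\end{theorem}

Theorems~\ref{thmA}, \ref{thm2} and~\ref{thm3} together give the following.

\begin{corollary}\label{cor}
For every $M\in\N$ and every growth function $\Phi$,
\[
\left\{\dim I(f)\colon f\in\Speiser\cap\B(M),\ T(r,f)\asymp\Phi(r)\right\}
=\left[\delta_M(\Phi),\frac{2M\rho(\Phi)}{2+M\rho(\Phi)}\right],
\]
and each value in this interval is attained in $\Speiser_3$.
\end{corollary}

For given $\Phi$ and $M$, the only pair of dimensions that we leave undecided is $d_I=d_J=\delta_M(\Phi)$, and only when the series~\eqref{sigma} converges at its critical exponent. This does not happen for finite order or for $\Phi(r)=\exp(r^\sigma)$.

Mayer and Urba\'nski~\cite[Theorem~1.5 and Section~7]{MU} showed that in the class $\B$ the dimension of $I(f)$ can be far below the bound~\eqref{bk}, and can be $0$ even for infinite order. Their examples are series in which poles and coefficients are chosen freely. Such series give $\dim I(f)=0$ for any growth; see Remark~\ref{remB}. So while $\B$ and $\Speiser$ have the same sharp upper bound by Theorem~\ref{thmB}, they have different lower bounds. For entire functions in $\Speiser$, Fu and Su~\cite{FS} have recently shown that $\dim I(f)$ can be any number in $[1,2]$.

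We construct our functions from tilings of the plane by dyadic squares. Obtaining functions with three singular values from triangulations is classical (see~\cite{Eremenko}), and the idea of keeping the dilatation bounded and supported on a small set is taken from work of Bishop and Rempe~\cite{BR} and Bishop, Lazebnik and Urba\'nski~\cite{BLU}. Our main new tool is Lemma~\ref{place}, which places refinements of the tiling at prescribed positions, however densely these lie on a ray. The dimension of $I(f)$ is computed with the formula of~\cite{MU}. From \cite{BC0,BC} we borrow the use of an $M$-th power, the idea of adjusting $\dim J(f)$ by continuity in a one-parameter family, and the treatment of the case $d_J=2$.

\section{Preliminary results}\label{prelim}

We write $D(a,r)$ for the open disk of radius $r$ about $a$ and put $\D=D(0,1)$. The letters $C$ and $c$ denote positive constants which may change from line to line.

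\subsection{Poles and the escaping set}
Let $f$ be meromorphic with poles $a_j$ of multiplicity $m_j$, and choose $b_j$ such that $f(z)\sim(b_j/(z-a_j))^{m_j}$ as $z\to a_j$. For any $M\in\N$ we put
\[
P_M(t,f)=\sum_{a_j\neq0}\left(\frac{|b_j|}{|a_j|^{1+1/M}}\right)^t .
\]
If $g$ has only simple poles and $\alpha\neq0$, then
\begin{equation}\label{rules}
P_M(t,\alpha g^M+\beta)=|\alpha|^{t/M}P_M(t,g),\qquad P_1(t,g(z^M))=M^{1-t}P_M(t,g).
\end{equation}
Here and below $g^M$ is a power, not an iterate.

\begin{lemma}\label{poles}
Let $f\in\B(M)$.
\begin{itemize}
\item[$(a)$] $\dim I(f)=\inf\{t>0\colon P_M(t,f)<\infty\}$.
\item[$(b)$] $T(r,f)=N(r,f)+\O(1)$.
\item[$(c)$] Let $D(0,R/2)$ contain the finite singular values of $f$. Then the components of $\{z\colon R<|f(z)|\leq\infty\}$ are bounded domains $U_j$, one for each pole $a_j$. In $U_j$ we have $f=R\,\omega_j^{-m_j}$, where $\omega_j\colon U_j\to\D$ is conformal, $\omega_j(a_j)=0$ and $|\omega_j'(a_j)|=R^{1/m_j}/|b_j|$.
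\end{itemize}
\end{lemma}

Part $(a)$ is \cite[Theorem~1.3]{MU}, which includes the case of infinite order. Part $(b)$ is due to Teichm\"uller; see \cite[Proposition~7.1]{BRS}. For $(c)$ see \cite[Section~2 and Lemma~3.1]{MU}.

\subsection{Iterated function systems}
Let $S_j\colon\D\to D(0,1/2)$, $j\in\N$, be univalent maps with pairwise disjoint images. By the Schwarz lemma, $|S_j'(z)|\leq2/3$ for $|z|\leq1/2$. Thus
\[
z(\mathbf j)=\lim_{n\to\infty}(S_{j_1}\circ\dots\circ S_{j_n})(0)
\]
exists for each sequence $\mathbf j=(j_1,j_2,\dots)$, and distinct sequences give distinct points. The set $\Lambda$ of these points is the limit set. Put $Z(t)=\sum_j|S_j'(0)|^t$. We need the following standard facts.

\begin{lemma}\label{ifs}
There is an absolute constant $A$ such that, for $0\leq t\leq2$, we have $\dim\Lambda\leq t$ if $Z(t)<1/A$, and $\dim\Lambda>t$ if $Z(t)>A$. The dimension of the limit set $\Lambda_\kappa$ of the maps $\kappa S_j$ is continuous for $0<|\kappa|<1$.
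\end{lemma}
\begin{proof}
By Koebe's theorem, $|S_j(z)-S_j(z')|\asymp|S_j'(0)|\,|z-z'|$ for $|z|,|z'|\leq1/2$, with absolute constants. The upper bound follows by covering $\Lambda$ with the images of this disk under the $n$-fold compositions. The lower bound follows from \cite[Proposition~9.7]{Falconer}, applied to a large finite subfamily.

The points $z_\kappa(\mathbf j)$ of $\Lambda_\kappa$ depend holomorphically on $\kappa$. For $\mathbf j\neq\mathbf j'$ the function $-\log|z_\kappa(\mathbf j)-z_\kappa(\mathbf j')|$ is therefore positive and harmonic for $0<|\kappa|<1$. By Harnack's inequality, the map $z_\kappa(\mathbf j)\mapsto z_{\kappa'}(\mathbf j)$ and its inverse are H\"older continuous with an exponent that tends to $1$ as $\kappa'\to\kappa$. This gives the continuity.
\end{proof}

\subsection{Quasiconformal mappings}
We denote area measure by $dA$.

\begin{lemma}\label{qc}
Let $\phi\colon\C\to\C$ be $K$-quasiconformal. The following hold with constants depending only on $K$, and in $(a)$ also on $\lambda$.
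\begin{itemize}
\item[$(a)$] If $|w_1-w|\leq\lambda|w_2-w|$, then $|\phi(w_1)-\phi(w)|\leq C|\phi(w_2)-\phi(w)|$.
\item[$(b)$] Let $0<|w_1-w|\leq|w_2-w|$ and let $W$ be the set of all $\zeta$ with $|w_1-w|<|\zeta-w|<|w_2-w|$ and $\bar\partial\phi(\zeta)\neq0$. Then
\[
\left|\log\left|\frac{\phi(w_2)-\phi(w)}{\phi(w_1)-\phi(w)}\right|-\log\left|\frac{w_2-w}{w_1-w}\right|\right|
\leq C+C\int_W\frac{dA(\zeta)}{|\zeta-w|^2}.
\]
\item[$(c)$] For every disk $B=D(\zeta_0,s)$ and every $\zeta\in\C$,
\[
\int_B|\bar\partial\phi|\,dA\leq Cs\diam\phi(B),\qquad
\int_B\frac{|\bar\partial\phi(w)|}{|w-\zeta|}\,dA(w)\leq\frac{Cs\diam\phi(B)}{s+|\zeta-\zeta_0|}.
\]
\end{itemize}
\end{lemma}

Part $(a)$ is quasisymmetry \cite[Chapter~3]{AIM}. Part $(b)$ combines $(a)$ with the usual estimate for the modulus of the image of a round annulus \cite[Chapter~V, \S6]{LV}. Part $(c)$ follows from H\"older's inequality and higher integrability \cite[Chapter~13]{AIM}: for some $p=p(K)>2$, the $L^p$-mean of $|D\phi|$ over $B$ is at most $C\diam\phi(B)/s$.

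\subsection{Meromorphic functions defined by tilings}\label{tilings}
Put
\[
\ell_n=2\pi\cdot2^{-n}\qquad\text{and}\qquad L_n=n^3\ell_n .
\]
All squares will be closed, with sides parallel to the axes. An \emph{$n$-square} is a square of side length $\ell_n$ with corners in $\ell_n\Z[i]$. The group $\Gamma$ of the maps $w\mapsto\pm w+2\pi ik$, $k\in\Z$, permutes the $n$-squares, and its orbits in $\C$ are the fibers of
\[
E(w)=2\cosh w-2=e^w(1-e^{-w})^2 .
\]
Let $n_0\geq20$ be an integer, to be fixed in Lemma~\ref{place}. A sequence $(X_n)_{n\geq n_0}$ of $\Gamma$-invariant sets with $X_{n_0}=\C$ is called \emph{admissible} if
\begin{itemize}
\item[(A1)] for $n>n_0$, the set $X_n$ is a possibly empty union of squares with corners in $\ell_{n-1}\Z[i]$ and side length at least $L_n$;
\item[(A2)] $X_n$ contains the $L_n$-neighborhood of $X_{n+1}$;
\item[(A3)] each bounded set meets only finitely many $X_n$.
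\end{itemize}
A \emph{cell of level $n$} is an $n$-square which is contained in $X_n$ but not in $X_{n+1}$. The cells form a locally finite tiling of $\C$. By (A2), the levels of two cells that meet differ by at most~$1$.

For $n>n_0$, the \emph{collar} of $X_n$ consists of the $(n-1)$-squares which are not contained in $X_n$ but have a side in $X_n$. These are cells of level $n-1$. In each row or column of $(n-1)$-squares, those contained in $X_n$ form runs of length at least $L_n$. Hence a disk of radius $s\geq\ell_n$ meets at most
\begin{equation}\label{collar}
C\frac{s}{\ell_n}\left(1+\frac{s}{L_n}\right)
\end{equation}
squares of the collar of $X_n$, with an absolute constant $C$.

We call the corners of the cells \emph{nodes}. They divide the boundary of each cell into at most eight \emph{edges}: a side of a cell of level $n-1$ is bisected if it lies in $X_n$, and is a single edge otherwise. We cut each cell into triangles by joining its center to the nodes on its boundary and to the midpoints of its edges.

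Let $v_1,v_2,v_3\in\C$ be distinct, with $v_3$ not on the segment $[v_1,v_2]$. Let $\theta$ map the triangle $T_0$ with vertices $0,1,1+i$ conformally onto one of the two disks in $\CC$ bounded by the circle through $v_1,v_2,v_3$, taking the vertices to $v_1,v_2,v_3$ in this order. For a triangle $T$ of our subdivision, let $\alpha_T\colon T\to T_0$ be the real affine map which takes the node to $0$, the midpoint to $1$ and the center to $1+i$. On $T$ we put $H=\theta\circ\alpha_T$ if $\alpha_T$ preserves orientation. Otherwise we let $H$ be $\theta\circ\alpha_T$ followed by reflection in the circle.

The definitions agree on common sides, and adjacent triangles go to opposite disks. Only finitely many triangles occur up to similarity. Thus $H\colon\C\to\CC$ is $\Gamma$-invariant and $K$-quasimeromorphic, with an absolute constant $K$. Its complex dilatation $\mu$ vanishes outside the collars. On a square in the collar of $X_n$, it depends only on which sides of the square lie in~$X_n$.

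Let $\phi\colon\C\to\C$ be the quasiconformal map with dilatation $\mu$ which fixes $0$ and $2\pi i$. We call it the \emph{straightening map}. It conjugates $w+2\pi i$ to a translation and $-w$ to an affine involution. By the normalization, $\phi$ therefore commutes with $\Gamma$. Hence there is a meromorphic function $g$ with
\begin{equation}\label{defg}
g\circ E=H\circ\phi^{-1}.
\end{equation}

\begin{lemma}\label{bilip}
There is an absolute constant $C_0\geq1$ such that, for $w\in X_n$ and $|w'-w|\geq\ell_n$,
\[
C_0^{-1}|w'-w|\leq|\phi(w')-\phi(w)|\leq C_0|w'-w| .
\]
Consequently, for $w\in X_n$ and $s\geq\ell_n$,
\[
\phi(D(w,s))\subset D(\phi(w),C_0s)\quad\text{and}\quad\phi^{-1}(D(\phi(w),s))\subset D(w,C_0s).
\]
\end{lemma}
\begin{proof}
We have $\phi(w+2\pi ik)=\phi(w)+2\pi ik$. For $|w'-w|\geq2\pi$ the claim thus follows from Lemma~\ref{qc}$(a)$. In the remaining case we use Lemma~\ref{qc}$(b)$ with $w_2=w+2\pi i$. It suffices to bound the integral of $|\zeta-w|^{-2}$ over the part of the collars where $\ell_n\leq|\zeta-w|\leq2\pi$. Split this region into $n$ annuli $s\leq|\zeta-w|\leq2s$. If $s\geq\ell_l$, then by~\eqref{collar} the collar of $X_l$ contributes at most $C(\ell_l/s+l^{-3})$ in such an annulus. If $l<n$, then this collar does not meet $D(w,L_l)$, by (A2). So it meets at most $l$ of the annuli, and contributes at most $Cl^{-3}$ in each. The integral is therefore at most
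\[
C\sum_{l<n}l^{-2}+C\sum_{l\geq n}\left(2^{n-l}+nl^{-3}\right)\leq C. \qedhere
\]
\end{proof}

\begin{lemma}\label{residue}
The function $g$ has the critical values $v_1,v_2,v_3$ and no asymptotic values, and $g(0)=v_1$. In particular, $g\in\Speiser_3\cap\B(1)$. A cell with $k$ edges contains exactly $k$ poles of $H$, all in its interior. If $w$ is such a pole, in a cell of level $n$, and $\re\phi(w)\geq1$, then the residue $b$ of $g$ at $a=E(\phi(w))$ satisfies
\begin{equation}\label{res}
|b|\asymp\ell_n|a|,
\end{equation}
with constants depending only on $v_1,v_2,v_3$.
\end{lemma}
\begin{proof}
The branch points of $H$ are the vertices of the triangles, and the critical points $\pi ik$ of $E$ are nodes. Each component of the preimage of a small disk under $H$ is bounded. This gives the first assertion.

The boundary of a cell $Q$ is mapped to the arc from $v_1$ to $v_2$ which omits $v_3$. This arc is bounded by our assumption on $v_3$. The interior of $Q$ covers the complement of the arc $k$ times, with branching only over $v_3$. This gives the number of poles.

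Choose $R$ such that the arc and $v_3$ lie in $D(0,R)$, and let $U$ be the component of $\{|H|>R\}$ containing $w$. As there are only finitely many types of cells, $D(w,c\ell_n)\subset U\subset Q$. By Lemmas~\ref{bilip} and~\ref{qc}$(a)$, the distance from $\phi(w)$ to $\partial\phi(U)$ is comparable to $\ell_n$. Since $R/(g\circ E)$ maps $\phi(U)$ conformally onto $\D$, Koebe's theorem shows that the residue of $g\circ E$ at $\phi(w)$ has modulus comparable to $\ell_n$. Finally, $|E'(\zeta)/E(\zeta)|=|\coth(\zeta/2)|\asymp1$ for $\re\zeta\geq1$.
\end{proof}

We say that the pole $a=E(\phi(w))$ of $g$ \emph{comes from} the cell containing~$w$.

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{proof12}

\subsection{Placing the refinements}
A \emph{target} is a triple $(c_j,s_j,n_j)$, where the \emph{depth} $n_j$ is an integer greater than $n_0$, of one of two kinds. For a \emph{thin} target, $c_j\in[2,\infty)$ and $s_j=0$. For a \emph{thick} target, $c_j=k+i$ with an integer $k\geq2$, and $s_j=\ell_{n_0}$. We want to refine the tiling down to level $n_j$ near $\phi^{-1}(c_j)$. The difficulty is that each refinement changes~$\phi$.

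\begin{lemma}\label{place}
The following holds if $n_0$ is a sufficiently large absolute constant. Let $(c_j,s_j,n_j)$ be targets with distinct $c_j$ and $c_j\to\infty$. Then there are squares $Y_{j,n}$, $n_0<n\leq n_j$, of side length $2s_j+8L_n$ and with centers $p_{j,n}\in\ell_{n-1}\Z[i]$, such that
\begin{itemize}
\item[$(a)$] $Y_{j,n}$ contains the $L_n$-neighborhood of $Y_{j,n+1}$ if $n<n_j$;
\item[$(b)$] the sets $X_{n_0}=\C$ and $X_n=\bigcup_{j\colon n_j\geq n}\bigcup_{\gamma\in\Gamma}\gamma(Y_{j,n})$ form an admissible sequence;
\item[$(c)$] the straightening map satisfies $|\phi(p_{j,n})-c_j|\leq n^2\ell_n$.
\end{itemize}
\end{lemma}

By Lemma~\ref{bilip}, for large $n_0$ property $(c)$ implies that
\begin{equation}\label{loc}
\begin{gathered}
\phi\text{ maps the $L_{n_0}$-neighborhood of $Y_{j,n}$ into }D(c_j,1/4),\\
\phi(Y_{j,n})\subset D(c_j,CL_n)\quad\text{if the target is thin}.
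\end{gathered}
\end{equation}
The disks $D(c_j,1/4)$ lie in the half-strip $\Pi=\{w\colon\re w>1,\ |\im w|<2\}$, whose images under $\Gamma$ are pairwise disjoint. The disk of a thick target meets no other of these disks.

\begin{proof}[Proof of Lemma~\ref{place}]
All constants in this proof are absolute; in particular, they do not depend on $n_0$. Put $k_j=\lfloor\re c_j\rfloor$. We proceed in steps $m=1,2,\dots$, and define $Y_{j,n}$ in step $m=n+k_j$. Thus finitely many squares are added in each step. We show by induction that the squares present after step $m$ satisfy $(a)$. They then generate an admissible sequence $(X_n^m)$, with dilatation $\mu_m$ and straightening map $\phi_m$. We also show that for these squares
\begin{equation}\label{ind}
|\phi_m(p_{j,n})-c_j|\leq2C_0\ell_n+C_1\sum_{l=n}^{m-k_j}l\ell_l .
\end{equation}
The right side is at most $(2C_0+C_1(2n+2))\ell_n$, and hence at most $n^2\ell_n$ if $n_0$ is large. Only this weaker bound will be used to find $C_1$, so $n_0$ may be chosen after~$C_1$.

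For $m\leq n_0$ there are no squares and $\phi_m$ is the identity. Suppose that step $m-1$ is complete. For each pair $(j,n)$ with $n_0<n\leq n_j$ and $n+k_j=m$, choose $p_{j,n}\in\ell_{n-1}\Z[i]$ with
\[
|p_{j,n}-\phi_{m-1}^{-1}(c_j)|<\ell_{n-1}.
\]
If $n-1>n_0$, then the induction hypothesis and Lemma~\ref{bilip}, applied at $p_{j,n-1}$, give
\[
|p_{j,n}-p_{j,n-1}|\leq\left(1+C_0(n-1)^2\right)\ell_{n-1}\leq\tfrac12L_{n-1}.
\]
Since $L_n\leq\frac58L_{n-1}$, this proves $(a)$. Whether or not $n-1>n_0$, the $L_{n-1}$-neighborhood of the new square $Y_{j,n}$ thus lies in $X_{n-1}^{m-1}$. Lemma~\ref{bilip} now gives $|\phi_{m-1}(p_{j,n})-c_j|\leq2C_0\ell_n$. So \eqref{ind}, with $m-1$ in place of $m$, holds for the new squares too, and \eqref{loc} holds for $\phi_{m-1}$ and all squares defined so far.

Put $\psi=\phi_m\circ\phi_{m-1}^{-1}$. To obtain~\eqref{ind} it remains to prove that
\begin{equation}\label{drift}
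|\psi(\zeta)-\zeta|\leq C_1n'\ell_{n'}\quad\text{if }\zeta\in D(c_j,1/4)\text{ and }n':=m-k_j>n_0 .
\end{equation}

For $n>n_0$ let $\mathcal Q_n$ be the set of $(n-1)$-squares which belong to the collar of $X_n^{m-1}$ or of $X_n^m$ and meet one of the new squares $Y_{j,n}$. Then $\mu_m=\mu_{m-1}$ outside the $\Gamma$-images of the squares in $\bigcup_n\mathcal Q_n$. For $Q\in\mathcal Q_n$, let $\zeta_Q$ be the image of the center of $Q$ under $\phi_{m-1}$. We have $Q\subset X_{n-1}^{m-1}\subset X_{n-1}^m$. Applying Lemma~\ref{bilip} to both $\phi_{m-1}$ and $\phi_m$, we see that
\begin{equation}\label{BQ}
\phi_{m-1}(Q)\subset B_Q:=D(\zeta_Q,C_0\ell_{n-1})\quad\text{and}\quad\diam\psi(B_Q)\leq C\ell_n .
\end{equation}
Moreover, $\phi_{m-1}(Q)\subset\Pi\cap D(m-n,2)$ by~\eqref{loc}. We claim that for every disk $D$ of radius $s\geq\ell_n$,
\begin{equation}\label{count}
\#\{Q\in\mathcal Q_n\colon\zeta_Q\in D\}\leq Cs/\ell_n .
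\end{equation}
By Lemma~\ref{bilip}, the squares counted here lie in a disk of radius $Cs$. For $s\leq L_n$ the claim thus follows from~\eqref{collar}. Let $s>L_n$. If $Q$ meets a new square $Y_{j,n}$ of a thin target, then $|\im\zeta_Q|\leq CL_n$. The part of $D$ in this strip is covered by $Cs/L_n$ disks of radius $L_n$, so the number of these $Q$ is at most $Cs/\ell_n$. For given $n$, at most one new square $Y_{j,n}$ belongs to a thick target. By~\eqref{loc}, its $L_{n_0}$-neighborhood meets no other part of $X_n^m$. The squares of $\mathcal Q_n$ meeting it therefore lie along its boundary, and at most $Cs/\ell_n$ of them lie in a disk of radius $Cs$. This proves~\eqref{count}.

In particular, $\#\mathcal Q_n\leq C/\ell_n$. The map $\psi$ is $K^2$-quasiconformal. Using Lemma~\ref{qc}$(c)$ and~\eqref{BQ}, and then~\eqref{count} for the radii $s=\ell_n,2\ell_n,\dots,2\pi$, we obtain for all $\zeta$ that
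\begin{equation}\label{level}
\begin{aligned}
\sum_{Q\in\mathcal Q_n}\int_{B_Q}\left(1+\frac1{|w-\zeta|}\right)|\bar\partial\psi(w)|\,dA(w)
&\leq C\sum_{Q\in\mathcal Q_n}\left(\ell_n^2+\frac{\ell_n^2}{\ell_n+|\zeta-\zeta_Q|}\right)\\
&\leq Cn\ell_n .
\end{aligned}
\end{equation}

Since $\psi$ commutes with $\Gamma$ and is conformal for large $|\re\zeta|$, the function $\psi(\zeta)-\zeta$ is odd, $2\pi i$-periodic and bounded. It follows that
\[
\psi(\zeta)-\zeta=\frac1\pi\int_\Pi\frac{\sinh\zeta}{\cosh\zeta-\cosh w}\,\bar\partial\psi(w)\,dA(w).
\]
Indeed, the kernel has simple poles of residue $1$ at the points $\zeta=\gamma(w)$, $\gamma\in\Gamma$, so the difference of the two sides is a bounded odd entire function. For $\zeta,w\in\Pi$ the kernel has modulus
\[
\left|\frac{1-e^{-2\zeta}}{(1-e^{w-\zeta})(1-e^{-w-\zeta})}\right|
\leq C\left(1+\frac1{|w-\zeta|}\right)\min\left\{1,e^{\re(\zeta-w)}\right\}.
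\]
If $\zeta$ is as in~\eqref{drift} and $w\in D(m-n,2)$, then $\re(\zeta-w)\leq n-n'+4$. Hence~\eqref{level} gives
\[
|\psi(\zeta)-\zeta|\leq C\sum_{n>n_0}n\ell_n\min\{1,e^{n-n'}\}\leq C_1n'\ell_{n'},
\]
where we used that $2<e$. This proves~\eqref{drift} and completes the induction.

By Lemma~\ref{bilip} we have $|\phi_m(w)|\leq C_0(|w|+1)$. Together with~\eqref{loc} for the maps $\phi_m$, this shows that a bounded set meets the $\Gamma$-images of only finitely many $Y_{j,n}$. Thus $(b)$ holds, and on each bounded set $\mu_m=\mu$ for large $m$. Hence $\phi_m\to\phi$, and $(c)$ follows from~\eqref{ind}.
\end{proof}

From now on $n_0$ is fixed, and constants may depend on it. We record that, by Lemma~\ref{bilip},
\begin{equation}\label{few}
\text{a disk of radius $\O(L_n)$ meets the $\phi$-images of $\O(n^6)$ cells of level $n$.}
\end{equation}

\subsection{Prescribing the growth and the series}

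\begin{proposition}\label{prop}
Let $M$, $\Phi$ and $d=d_I$ be as in Theorem~\ref{thm2}, and let $v_1,v_2,v_3$ be as in Section~\ref{tilings}. Then there are functions $g_q\in\Speiser_3$, $q>n_0$, with critical values $v_1,v_2,v_3$, without asymptotic values and with $g_q(0)=v_1$, such that
\begin{itemize}
\item[$(a)$] each $g_q$ satisfies~\eqref{growth};
\item[$(b)$] for $0<t<2$, the series $P_M(t,g_q)$ diverges if $t<d$, and converges if $t\geq d$ and $t>\delta_M(\Phi)$;
\item[$(c)$] the $g_q$ are uniformly bounded in a neighborhood of $0$, while $P_M(t,g_q)\to\infty$ as $q\to\infty$ for $0<t<2$.
\end{itemize}
\end{proposition}

\begin{proof}
Thin targets will produce the growth and thick targets the exponent $d$. Let $u(x)=\Phi(e^x)$, defined for $x\geq\xi_0$ with some $\xi_0\geq1$. Its right derivative $u'$ is nondecreasing and tends to~$\infty$.

\medskip\noindent\emph{The thin targets.} Put $\sigma_1=1$ and, for $j\geq1$,
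\[
\xi_j=\min\{x\geq\xi_0\colon u'(x)\geq\sigma_j\},\qquad
\nu_j=\sigma_j\max\left\{\frac1{\xi_j},\frac1{\sqrt j}\right\},\qquad
\sigma_{j+1}=\sigma_j+\nu_j .
\]
Then $e^{\sqrt j-1}\leq\sigma_j\leq2^j$. Hence $\xi_j$ is nondecreasing and tends to $\infty$, and $\sigma_{j+1}/\sigma_j\to1$. Also, $\nu_j\leq2^j$, and $\nu_j$ grows faster than any power of $j$. For $\xi_j\leq x<\xi_{j+1}$ we have $\sigma_j\leq u'(x)<\sigma_{j+1}$. Thus $\sum_{\xi_j\leq x}\nu_j\sim u'(x)$. Put $x_j=\xi_j-4^{-j}$. Integrating, and using $\sum\nu_j4^{-j}<\infty$, we find that
\begin{equation}\label{usum}
\sum_j\nu_j(x-x_j)^+\sim u(x)\quad\text{as }x\to\infty .
\end{equation}
Since $x=o(u(x))$, this remains true if finitely many terms are omitted or $\nu_j$ is replaced by $(1+o(1))\nu_j$.

Define $c_j>0$ by $E(c_j)=e^{x_j}$, and let $n_j=\lfloor(7\nu_j/192)^{1/7}\rfloor$. Our thin targets are the triples $(c_j,0,n_j)$ for all sufficiently large $j$; in particular, $n_j>3j$. For the rest of this proof the index $j$ refers to thin targets only. We have $|x_l-x_j|\geq\frac34\cdot4^{-j}$ for $l\neq j$, and $\log E$ is bi-Lipschitz on $[1,\infty)$. Hence
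\begin{equation}\label{sep}
|c_l-c_j|\geq c\,4^{-j}\quad\text{for }l\neq j .
\end{equation}

\medskip\noindent\emph{The thick targets.} We always use the target $(2+i,\ell_{n_0},q)$. If $d=0$, it is the only thick one. Let $d>0$ and put
\[
\lambda(t)=\frac{2t}{M(2-t)},\qquad\lambda(2)=\infty .
\]
The upper bound for $d$ says that $\lambda(d)\leq\rho$. Choose positive numbers $\lambda_l<\lambda(d)$ tending to $\lambda(d)$. By convexity, $\limsup_{k\to\infty}k^{-1}\log u'(k)\geq\rho$, with $k$ running through the integers. We can thus choose integers $2<k(1)<k(2)<\dots$ such that
\begin{equation}\label{thick}
e^{\lambda_lk(l)}\leq2^{-l}u'(k(l)-1),\qquad(\lambda(d)-\lambda_l)k(l)\geq l,
\end{equation}
and $n(l):=\lfloor\lambda_lk(l)/\log4\rfloor>n_0$. We add the targets $(k(l)+i,\ell_{n_0},n(l))$.

Apply Lemma~\ref{place} to all these targets, and let $g=g_q$ be given by~\eqref{defg}. By Lemma~\ref{residue}, it has the required singular values and $g(0)=v_1$. Each pole of $g$ comes from a cell of level $n_0$, or from a cell of some level $n>n_0$ in the $n$-th square of a target.

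Since $\phi$ commutes with $\Gamma$, Lemma~\ref{bilip} shows that the cells of level $n_0$ give a bounded number of poles in each annulus $e^k\leq|z|\leq e^{k+1}$. These poles contribute $\O(x^2)$ to
\[
N(e^x,g)=\sum_{g(a)=\infty}(x-\log|a|)^+,
\]
and by~\eqref{res} they contribute a finite amount to $P_M(t,g)$ for every $t>0$.

A thick target $(k+i,\ell_{n_0},n)$ has at most $C4^{l}$ cells of each level $l\leq n$, at least $c4^n$ cells of level $n$, and none of higher level. Its poles satisfy $|\log|a|-k|\leq1$, by~\eqref{loc}. Hence it gives at most $C4^n$ poles, and by~\eqref{res} its contribution to $P_M(t,g)$, for fixed $t\in(0,2)$, is comparable to
\begin{equation}\label{field}
2^{(2-t)n}e^{-tk/M}.
\end{equation}

\medskip\noindent\emph{Proof of $(a)$.} By~\eqref{thick}, the number of poles in $|z|\leq e^x$ which come from thick targets is at most
\[
C4^q+C\sum_{k(l)-1\leq x}2^{-l}u'(k(l)-1)=o(u'(x)).
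\]
They thus contribute $o(u(x))$ to $N(e^x,g)$.

We turn to the thin targets. By~\eqref{loc}, a pole $a$ coming from a cell in $Y_{j,n}$ satisfies
\begin{equation}\label{radius}
|\log|a|-x_j|\leq CL_n .
\end{equation}
Since $L_{3j}=\O(j^38^{-j})$, it follows from~\eqref{loc} and~\eqref{sep} that $Y_{j,3j}$ meets no square $Y_{l,n}$ with $l\neq j$ and $n\geq3j$, as $j$ is large. In particular, the squares $Y_{j,3j}$ are pairwise disjoint, and the tiling of $Y_{j,3j}$ is determined by the $j$-th target alone. For $3j\leq n<n_j$ it has $64n^6-16(n+1)^6$ cells of level $n$, and all but $\O(n^3)$ of these have four edges. It also has $64n_j^6$ cells of level $n_j$. So the number of poles coming from $Y_{j,3j}$ is
\[
\frac{192}{7}n_j^7+\O(n_j^6+j^7)=(1+o(1))\nu_j .
\]
By~\eqref{usum}, \eqref{radius} and $\sum\nu_jL_{3j}<\infty$, these poles together contribute $(1+o(1))u(x)$ to $N(e^x,g)$.

Every remaining pole comes from a cell of level $n$ in a square $Y_{j,n}$ with $n<3j$. For each such cell we fix one such $j$. If $x-x_j\geq L_n$, then by~\eqref{radius} the cell contributes at most $C(x-x_j)$. There are $\O(j^7)$ cells for each $j$, so these contributions add up to at most
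\[
C\sum_jj^7(x-x_j)^+=o(u(x)).
\]
If $x-x_j<L_n$, then the cell contributes at most $CL_n$, and nothing unless $|x-x_j|\leq CL_n$. For given $x$ and $n$, the images of the contributing cells thus lie in a single disk of radius $CL_n$. By~\eqref{few} their total contribution is at most $C\sum_nn^6L_n=\O(1)$. Adding all contributions and using Lemma~\ref{poles}$(b)$, we obtain~$(a)$.

\medskip\noindent\emph{Proof of $(b)$.} If $d>0$, then by~\eqref{field} the target at $k(l)+i$ contributes an amount comparable to
\[
\exp\!\left(\frac{2-t}{2}\,(\lambda_l-\lambda(t))\,k(l)\right).
\]
The sum over $l$ diverges for $t<d$, and by~\eqref{thick} it converges for $d\leq t<2$. It remains to show that the thin targets contribute a finite amount when $t>\delta_M(\Phi)$. Choose $t'\in(0,1]$ with $t'<t$ and $\Sigma_M(t',\Phi)<\infty$.

For large $k\in\N$, let $\mathcal N(k,n)$ be the least number of intervals of length $2^{-n}$ which cover the points $\xi_j$ in $[k,k+1]$. The points $\log r_l$ cut $[k,k+1]$ into intervals $V$. If $V\subset[\log r_l,\log r_{l+1}]$, then
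\begin{equation}\label{gap}
|V|\leq Ce^{k/M}\left(r_l^{-1/M}-r_{l+1}^{-1/M}\right).
\end{equation}
Suppose that $\xi_j\in V$ has distance at least $2^{-n}$ from the right endpoint of $V$. Then $\sigma_j\leq u'(\xi_j)\leq2^{l+n}$ by convexity. On the other hand, $u'<\sigma_j$ on $[\xi_0,\xi_j)$, so that $2^l\leq u(\xi_j)\leq Ck\sigma_j$. As $\sigma_{j+1}\geq(1+1/(k+1))\sigma_j$, there are at most $Ck^2n$ such indices $j$. Hence the points $\xi_j$ in any one $V$ are covered by $Ck^2n$ intervals of length $2^{-n}$.

We use this for those $V$ with $|V|\geq2^{-n}$. If there are $p$ of them, then the union of the other $V$ consists of at most $p+1$ intervals, and we cover these entirely. Since $\sum_V\min\{1,2^n|V|\}\geq1$, we obtain with~\eqref{gap} that
\[
\mathcal N(k,n)\leq Ck^2n\sum_V\min\{1,2^n|V|\}\leq Ck^2n\sum_V(2^n|V|)^{t'}\leq Ck^2n\left(2^ne^{k/M}\right)^{t'}.
\]
We have $|x_j-\xi_j|\leq2^{-n}$ for $j\geq n$. The points $c_j$ with $\xi_j\in[k,k+1]$ are therefore covered by $C(\mathcal N(k,n)+n)$ intervals of length $2^{-n}$. By~\eqref{loc} and~\eqref{few}, the corresponding squares $Y_{j,n}$ together contain at most $Cn^6(\mathcal N(k,n)+n)$ cells of level $n$. Each contributes at most $C(2^ne^{k/M})^{-t}$, by~\eqref{res}. Apart from finitely many poles, the thin targets thus contribute at most
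\[
C\sum_{k,n}k^2n^7\left(2^ne^{k/M}\right)^{t'-t}<\infty .
\]

\medskip\noindent\emph{Proof of $(c)$.} By~\eqref{loc}, the four $n_0$-squares with a corner at $0$ are cells outside the collars. So $H$ is independent of $q$ in a fixed neighborhood of $0$. The maps $\phi^{-1}$ are normalized and $K$-quasiconformal, hence equicontinuous. This gives the uniform bound. Finally, \eqref{field} for the target at $2+i$ gives $P_M(t,g_q)\geq c\,2^{(2-t)q}$, with $c$ independent of~$q$.
\end{proof}

\subsection{Prescribing the dimension of the Julia set}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Apply Proposition~\ref{prop} with $\Phi/M$ in place of $\Phi$, and with $v_1=0$, $v_2=1$ and $v_3=e^{2\pi i/M}$; for $M=1$ take $v_3=-1$ instead. Let $g=g_q$. Every function $f=\alpha g^M+\beta$ with $\alpha\neq0$ lies in $\Speiser_3$; for $M\geq2$ its singular values are $\beta$, $\alpha+\beta$ and $\infty$. It has no asymptotic values, its poles have multiplicity $M$, and it satisfies~\eqref{growth}. By~\eqref{rules} and Lemma~\ref{poles}$(a)$ we have $\dim I(f)=d_I$. It remains to arrange that $\dim J(f)=d_J$.

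Suppose first that $t:=d_J<2$. The function $h(z)=g(z^M)$ belongs to $\B(1)$ and has the singular values $v_1,v_2,v_3$. There are $\varepsilon>0$ and $R>2$, independent of $q$, such that $|h(z)|<R$ for $|z|\leq\varepsilon$. Apply Lemma~\ref{poles}$(c)$ to $h$, and let $\chi_j\colon\D\to U_j$ be the inverse of $\omega_j$. The maps $S_j=\varepsilon/(2\chi_j)$ are as in Lemma~\ref{ifs}, and
\[
Z(t)=\left(\frac{\varepsilon}{2R}\right)^tP_1(t,h)=\left(\frac{\varepsilon}{2R}\right)^tM^{1-t}P_M(t,g_q).
\]
By Proposition~\ref{prop}$(c)$ we can fix $q$ so large that $\dim\Lambda_{1/2}>t$. By Proposition~\ref{prop}$(b)$ we have $Z(t)<\infty$, so $\dim\Lambda_\kappa\leq t$ for small $\kappa>0$. By continuity, $\dim\Lambda_\kappa=t$ for some $\kappa\in(0,1/2)$.

Put $\tau=\kappa\varepsilon/(2R)$. The function $\tau h$ maps $D(0,\kappa\varepsilon)$ into itself, so this disk lies in its Fatou set. In the coordinate $\zeta=\tau R/z$, the complement of this disk becomes $|\zeta|\leq1/2$, and the inverse branches of $\tau h$ on $|\zeta|<1$ are precisely the maps $\kappa S_j$. So each point of $J(\tau h)$ which is not a prepole corresponds to a point of $\Lambda_\kappa$. Conversely, each point of $\Lambda_\kappa$ corresponds to a limit of prepoles. As there are only countably many prepoles, $\dim J(\tau h)=t$.

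Let $f=\tau^Mg^M$. Then $f(z^M)=(\tau h(z))^M$. For both functions the Julia set is the closure of the set of prepoles. Hence $J(f)$ is the image of $J(\tau h)$ under $z\mapsto z^M$, and $\dim J(f)=d_J$.

Now suppose that $d_J=2$. It suffices to make all finite singular values of $f$ poles. Indeed, $f$ then has no attracting or parabolic basins and no rotation domains \cite[\S4.3]{Berg}, and $f\in\Speiser$ excludes wandering and Baker domains \cite{BKL,RS}; so $J(f)=\C$. If $M\geq2$, take $f=a+(a'-a)g^M$ with distinct poles $a,a'$ of $g$.

If $M=1$, put $\Psi(r)=\Phi(r^{1/3})$. Then $\delta_3(\Psi)=\delta_1(\Phi)$ and $3\rho(\Psi)=\rho(\Phi)$. Let $g$ instead be given by Proposition~\ref{prop} with $3$ and $\Psi$ in place of $M$ and $\Phi$, and with $v_l=e^{2\pi il/3}$. Choose $a$ such that $a^3$ is a pole of $g$, and put $f(z)=ag(z^3)$. The singular values $av_1,av_2,av_3$ of $f$ are poles, all poles are simple, and there are no asymptotic values. Moreover, $T(r,f)=T(r^3,g)+\O(1)$, and $\dim I(f)=d_I$ by~\eqref{rules} and Lemma~\ref{poles}$(a)$.
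\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The conditions are necessary by Theorem~\ref{thmA} and the results of \cite{RS,Stallard} quoted in the introduction. For the converse it suffices, by Theorem~\ref{thm2}, to find a growth function $\Phi(r)=u(\log r)$ of order $\rho$ and lower order $\rho_*$ with $\log\log\Phi(r)=o(\log r)$.

Put $u_0(x)=x^3$, $u_\infty(x)=\exp(x^2)$ and $u_\alpha(x)=e^{\alpha x}$ for $0<\alpha<\infty$. If $\rho_*=\rho$, take $u=u_\rho$. Otherwise let $u$ be the supremum of $u_{\rho_*}$ and the tangent lines of $u_\rho$ at points $y_1<y_2<\cdots$. For large $y_l$, the tangent at $y_l$ is negative for $x\leq y_l/2$. So if the $y_l$ are large and increase fast enough, then $u(y_l)=u_\rho(y_l)$ and $u(y_l/2)=u_{\rho_*}(y_l/2)$. Since $u$ is convex and $u_{\rho_*}\leq u\leq u_\rho$ for large $x$, the function $\Phi$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{proof3}

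By Lemma~\ref{poles}$(b)$ we may assume that $\Phi(r)=N(r,f)$. We shall prove that, for $t>0$,
\begin{equation}\label{imp}
P_M(t,f)<\infty\quad\Longrightarrow\quad\Sigma_M(t,\Phi)<\infty .
\end{equation}
By Lemma~\ref{poles}$(a)$ this gives $\dim I(f)\geq\delta_M(\Phi)$. Only $t<1$ needs to be considered.

Let $R$ and $U_j$ be as in Lemma~\ref{poles}$(c)$. Let $\Omega$ be the plane with the singular values removed. As $f\in\Speiser$, its fundamental group is generated by finitely many smooth loops based at $2R$. The lifts of these loops under $f$ are the edges of a graph with vertex set $f^{-1}(2R)$. This graph has bounded degree, and it is connected since $f^{-1}(\Omega)$ is connected. Each $U_j$ contains $m_j$ vertices. By Koebe's theorem, a vertex $z\in U_j$ satisfies
\[
|z-a_j|\leq C|b_j|\quad\text{and}\quad1/|f'(z)|\asymp|b_j| .
\]
Let $z\in U_j$ and $z'\in U_l$ be joined by an edge. Covering the loop by a fixed chain of disks in $\Omega$ and applying Koebe's theorem to the branches of $f^{-1}$ in them, we find that $|f'(z')|\asymp|f'(z)|$ and $|z-z'|\leq C/|f'(z)|$. Thus
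\[
|a_j-a_l|\leq C\min\{|b_j|,|b_l|\}.
\]

Give each vertex in $U_j$ the label $\max\{1,|a_j|\}^{-1/M}$, and let the weight of an edge be the distance between the labels of its endpoints. With finitely many exceptions, an edge as above has weight at most
\[
\frac{|a_j-a_l|}{\min\{|a_j|,|a_l|\}^{1+1/M}}\leq C\left(\frac{|b_j|}{|a_j|^{1+1/M}}+\frac{|b_l|}{|a_l|^{1+1/M}}\right).
\]
If $P_M(t,f)<\infty$, the $t$-th powers of the weights therefore have a finite sum.

Let $y_1>y_2>\cdots$ be the distinct labels. Any $n$ gaps $(y_{l+1},y_l)$ of length greater than $\varepsilon$ split the vertices into $n+1$ nonempty classes. By connectedness, at least $n$ edges join different classes, and these have weight greater than $\varepsilon$. So for each $\varepsilon>0$ there are at least as many edges of weight greater than $\varepsilon$ as gaps of length greater than $\varepsilon$. It follows that
\begin{equation}\label{labels}
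\sum_l(y_l-y_{l+1})^t<\infty .
\end{equation}

Write $y_l=e^{-\alpha/M}$ and $y_{l+1}=e^{-\beta/M}$, with $l$ large. The points $\log r_k$ cut $[\alpha,\beta]$ into pieces. Since $N(e^x,f)$ is affine on $[\alpha,\beta]$, the lengths of the pieces other than the first and the last form a geometric progression with ratio $2$. So, with at most three exceptions, a piece of length $s$ belongs to this progression and has distance at least $s/2$ from $\alpha$. Its image under $x\mapsto e^{-x/M}$ then has length at most $y_l\,se^{-s/(2M)}$. Hence the sum of the $t$-th powers of the lengths of the images of all pieces is at most
\[
3(y_l-y_{l+1})^t+Cy_l^t\min\{1,\beta-\alpha\}^t\leq C(y_l-y_{l+1})^t .
\]
Each interval $[\log r_k,\log r_{k+1}]$ with large $k$ is a union of such pieces, and $s\mapsto s^t$ is subadditive. Thus~\eqref{labels} gives $\Sigma_M(t,\Phi)<\infty$, and~\eqref{imp} is proved.

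For the second assertion it now suffices to show that $P_M(t,f)=\infty$, with $0\leq t\leq 2$, implies $\dim J(f)>t$. We use an argument of Kotus and Urba\'nski~\cite{KU}. For large $j$ we have $m_j\leq M$ and $0\notin U_j$, hence $|b_j|\leq C|a_j|$. Let $a$ be a pole of multiplicity $M$ and of large modulus, and let $\chi_j\colon D(a,1)\to U_j$ be a branch of $f^{-1}$. By Koebe's theorem, $|\chi_j-a_j|\leq C|b_j|\,|a|^{-1/M}$. We can thus fix $a$ such that $\chi_j(D(a,1))\subset D(a_j,|a_j|/2)$ for all large $j$. Also, $|\chi_j'(a)|\geq c|b_j|$ with $c$ independent of $j$. Since $a$ has multiplicity $M$, for large $j$ there is a branch $\chi_j^*$ of $f^{-1}$ which maps $D(a_j,|a_j|/2)$ into $D(a,1/2)$ and satisfies $|(\chi_j^*)'|\asymp|a_j|^{-1-1/M}$. The maps
\[
S_j(z)=\chi_j^*(\chi_j(z+a))-a
\]
have disjoint images because the $U_j$ are disjoint, and $Z(t)=\infty$. By Lemma~\ref{ifs} their limit set $\Lambda$ has dimension greater than $t$. The points of $a+\Lambda$ are limits of prepoles and so lie in $J(f)$.\qed

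\begin{remark}\label{remB}
Theorem~\ref{thm3} fails for $f\in\B(M)$ in general, as a series like those in \cite[Section~7]{MU} shows. Given $\Phi$, choose distinct points $a_j$ with $|a_j|\geq1$ whose counting function is $r\Phi'(r)/M+\O(1)$. Choose $\varepsilon_j\in(0,1)$ such that the disks $D(a_j,\varepsilon_j)$ have disjoint closures, and put
\[
g(z)=\sum_{j=1}^\infty\frac{2^{-j}\varepsilon_j}{z-a_j}.
\]
Then $|g|\leq1$ outside the disks. By the argument principle, $g$ takes each value of modulus greater than $1$ exactly once in each disk. Hence $f=g^M\in\B(M)$, and Lemma~\ref{poles} gives $T(r,f)\sim\Phi(r)$ and $\dim I(f)=0$.
\end{remark}

\end{document}
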